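\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,stmaryrd,algorithm,algorithmic,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\set}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Secrecy Capacity and Explicit Wiretap Codes When the Eavesdropper Probes the Codeword Adaptively and in Superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study wiretap channels in which the eavesdropper designs her own channel. She may probe a codeword of length $n$ a total of $\alpha n$ times through a unitary interaction with its symbols. She can probe in any order, adaptively, and in quantum superposition, and her memory and computing power are unlimited. For every interaction and a noiseless main channel, we determine the secrecy capacity. It is given by a single-letter formula, which equals $1-h(\alpha)$ for standard queries to bits when $\alpha\leq 1/2$. We achieve this capacity with explicit polynomial-time codes, under strong secrecy and without a shared key or seed. The same construction handles noisy and compound main channels, for which we give an achievable rate. For binary inputs, the code only needs to know one number about the eavesdropper.
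\end{abstract}

\section{Introduction}
A wiretap code \cite{wyner} is only as secure as the model of the eavesdropper for which it was designed. Type~II \cite{ozarow,goldfeld,nafea}, compound \cite{liang}, and arbitrarily varying \cite{bjelakovic} models all reduce what the legitimate users must know about her channel. Chou \cite{chou} gave explicit codes for these three kinds of uncertainty within a single framework.

In these models, the eavesdropper selects a classical channel from a list and then listens. An eavesdropper who can reach the transmitter's hardware has more freedom. In a Trojan-horse attack \cite{gisin,lucamarini}, she sends her own light into a modulator and collects the reflection. One photon can be spread over many time slots, entangled with her memory, and sent back in. The same issue arises for stored data and for secret sharing, where it is called a superposition attack \cite{damgard}. In such settings one can hope to limit how much she interacts with the codeword, but not how she organizes the interaction. Her channel then has memory and depends on the code. We ask how much can be sent secretly under such a limit, and whether explicit codes can reach that rate.

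This paper makes three contributions. (i) For a noiseless main channel, which is the setting of Ozarow and Wyner \cite{ozarow}, we find the secrecy capacity for every alphabet, every unitary interaction, and every budget. (ii) We construct deterministic polynomial-time codes that achieve it. They need no shared randomness, and they extend to compound noisy main channels. (iii) We evaluate the capacity for all binary interactions and for $q$-ary queries. For queries to bits, the capacity is positive exactly when $\alpha<1/2$, whereas the usual approach through coset codes stops at $\alpha=1/4$. We do not determine the capacity for noisy main channels.

Our approach has two parts. First, we show that the state of every eavesdropper, viewed as a function of the codeword, lies close to one fixed subspace of functions. The exponent of its dimension is the value of a single-letter convex program, and the converse shows that this value is also attained by an attack. Second, we hash the codeword so as to defeat this subspace. Universal hashing would suffice if its seed were independent of the attack, but the seed must travel in the codeword that is being probed. We hide the seed in a quadratic form of all the sub-blocks. The main technical steps are to prove that this form resists probes in superposition, and to retain the subspace property when the sub-blocks are restricted to a channel code.

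Section~\ref{sec:model} gives the model and reviews earlier work. Section~\ref{sec:results} states our results, and Section~\ref{sec:scheme} describes the codes. Sections~\ref{sec:ach}, \ref{sec:conv}, and \ref{sec:cor} contain the proofs, and Section~\ref{sec:concl} lists open questions.

\section{Notation}
We write $\set{a,b}$ for the integers between $a$ and $b$, and $x^{1:n}=(x^1,\dots,x^n)$. Logarithms are in base two, $h$ is the binary entropy, and $H$ denotes both Shannon and von Neumann entropy. The mutual information between the input and output of a channel $W$ with input distribution $P$ is $I(P,W)$. For operators, $\preceq$ is the semidefinite order, $\|\cdot\|$ the operator norm, and $\|\cdot\|_1$ the trace norm. All Hilbert spaces have finite dimension.

Let $f$ be a function from a finite probability space to a Hilbert space. Then $|f|$ is its pointwise norm and $\|f\|^2\triangleq\E|f|^2$. An operator on scalar functions acts on each component of $f$. We say that $f$ lies in a space $\mathcal V$ of scalar functions if all its components do.

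\section{Model and known results}\label{sec:model}
Let $\mathcal X$ be a finite alphabet with $|\mathcal X|\geq2$. The main channel is a discrete memoryless channel $W_t$ with input alphabet $\mathcal X$. The index $t$ belongs to a finite set $\mathfrak T$, is fixed during the transmission, and is unknown to the legitimate users.

A \emph{probe} is a family $(V_x)_{x\in\mathcal X}$ of unitaries on $\mathbb C^d$. The eavesdropper holds a position register $\mathbb C^{n+1}$, a probe register $\mathbb C^d$, and a memory of any size. When the codeword is $x^{1:n}$, one use of the probe applies
\[
O_{x^{1:n}}\triangleq\proj0\otimes\Id+\sum_{i=1}^n\proj i\otimes V_{x^i}
\]
to the first two registers. Position $0$ is idle. A \emph{strategy with $\nu$ probes} consists of a unit vector $\psi_0$ and unitaries $A_1,\dots,A_\nu$ on the three registers. These may depend on the code. The eavesdropper keeps the system $E$ in the state
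\[
A_\nu O_{x^{1:n}}\cdots A_1O_{x^{1:n}}\psi_0 .
\]
Private randomness and intermediate measurements are included, since they can be purified. A choice among finitely many probes, made anew at each step, is also included by taking their direct sum.

\begin{defn}
A $(2^{nR},n)$ code consists of a stochastic encoder, which maps a uniform message $M$ from a set of at least $2^{nR}$ elements to $X^{1:n}$, and a deterministic decoder, which maps the main channel output to $\widehat M$. The encoder and decoder share no randomness.
\end{defn}

\begin{defn}
Fix $\alpha>0$. A rate $R$ is achievable if there is a sequence of $(2^{nR},n)$ codes with $n\to\infty$ such that
\[
\max_{t\in\mathfrak T}\mathbb P[\widehat M\neq M]\to0,\qquad \sup I(M;E)\to0,
\]
where the supremum is over all strategies with at most $\alpha n$ probes. The secrecy capacity $C_s$ is the supremum of the achievable rates.
\end{defn}

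The \emph{standard query} on $\mathcal X=\mathbb Z_q$ is the probe $V_x\ket y=\ket{y+x}$. With it, the eavesdropper can in particular read $\alpha n$ symbols chosen in advance. Restricting her to this attack gives the wiretap channel of type~II, which has the following capacity.

\begin{thm}[\cite{ozarow,goldfeld}]
If the eavesdropper only reads $\alpha n$ symbols chosen in advance, $\alpha\leq1$, and $|\mathfrak T|=1$, then the secrecy capacity is $\max_{U-X-Y}[I(U;Y)-\alpha I(U;X)]$. For a noiseless binary main channel, it is $1-\alpha$.
\end{thm}

For unrestricted strategies, the best rate we know of follows from the polynomial method \cite{beals}. After $\nu$ queries to bits, the entries of the eavesdropper's density matrix are polynomials of degree at most $2\nu$ in the codeword. Hence, a coset code that perfectly hides the message from any $2\nu$ bits is secure. Damg{\aa}rd et al.\ \cite{damgard} showed that this loss of a factor two is inherent for perfect security in their model of secret sharing. The Gilbert--Varshamov bound then gives the following rate, non-constructively.

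\begin{thm}[from \cite{ozarow,beals}]\label{th:coset}
For standard queries to bits, a noiseless main channel, and $\alpha<1/4$, we have $C_s\geq1-h(2\alpha)$.
\end{thm}

By the Plotkin bound, this approach gives no positive rate for $\alpha\geq1/4$. The explicit codes of \cite{chou,hanggi} address classical eavesdroppers whose channel states are chosen in advance, and those of \cite{cheraghchi,lin} address eavesdroppers who read symbols classically. Analyses of Trojan-horse attacks such as \cite{lucamarini} concern key distribution, where a public channel supplies a fresh seed after the attack. We are not aware of an earlier capacity theorem for the present model.

Several of our tools come from quantum query complexity. The exponent $h(\alpha)$ appears in van Dam's oracle interrogation \cite{vandam}, in the counting bound of Farhi et al.\ \cite{farhi}, and in the lower bound for random Boolean functions in \cite{ambainis}. The semidefinite description of a query is due to Barnum, Saks, and Szegedy \cite{bss}. The attack in our converse adapts the construction of Belovs and Yolcu \cite{belovs}, and our exponential potential is a form of the multiplicative adversary method \cite{spalek,lee}. The idea of extracting a short seed from a source and using it to partition that same source is due to Gabizon, Raz, and Shaltiel \cite{grs}, who applied it to classical bit-fixing sources.

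\section{Statement of Main Results}\label{sec:results}
For a distribution $P$ on $\mathcal X$, define $\ket P\triangleq\sum_x\sqrt{P(x)}\ket x\in\mathbb C^{\mathcal X}$. Define $\mathsf V\triangleq\sum_x\proj x\otimes V_x$. For an operator $\Omega$ on $\mathbb C^{\mathcal X}\otimes\mathbb C^d$, let $\Delta(\Omega)\triangleq\Tr_2(\mathsf V\Omega\mathsf V^\dagger-\Omega)$, where $\Tr_2$ is the partial trace over $\mathbb C^d$. Finally, define
\begin{equation}\label{eq:chi}
\chi(P,\alpha)\triangleq\max\big\{H(\rho):\ \rho=\proj P+\Delta(\Omega)\succeq0,\ \Omega\succeq0,\ \Tr\Omega\leq\alpha\big\}.
\end{equation}
This program maximizes a concave function under semidefinite constraints, and its size depends only on $|\mathcal X|$ and $d$.

\begin{thm}\label{th:cap}
For every probe, every $\alpha>0$, and a noiseless main channel,
\[
C_s=\sup_P\,[H(P)-\chi(P,\alpha)].
\]
The converse holds even if secrecy is relaxed to $\sup I(M;E)=o(n)$.
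\end{thm}

\begin{thm}\label{th:explicit}
For every probe, every $\alpha>0$, and every compound main channel, the codes of Section~\ref{sec:scheme} achieve every rate
\[
0<R<\sup_P\Big[\min_{t\in\mathfrak T}I(P,W_t)-\chi(P,\alpha)\Big],
\]
with $\sup I(M;E)=O(n^{-2})$. If the transition probabilities of the $W_t$ are rational, then the codes are constructed deterministically in time polynomial in $n$, and encoding and decoding take polynomial time.
\end{thm}

The degree of these polynomials depends on the channel and on the gap between $R$ and the supremum. Theorem~\ref{th:explicit} gives the direct part of Theorem~\ref{th:cap}. Two cases have closed forms.

\begin{cor}\label{cor:bin}
Let $\mathcal X=\{0,1\}$ and $\delta\triangleq\frac12\|V_0-V_1\|>0$. For a noiseless main channel,
\[
C_s=1-h\big(\min\{\alpha\delta,1/2\}\big).
\]
For a compound main channel, $\alpha\delta<1/2$, and $P$ uniform, every positive rate below $\min_tI(P,W_t)-h(\alpha\delta)$ is achieved by explicit codes that depend on the eavesdropper only through $\alpha$ and $\delta$. These codes remain secure if she selects a new pair of unitaries with $\|V_0-V_1\|\leq2\delta$, in any dimension, for each position and each use of the probe.
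\end{cor}

\begin{cor}\label{cor:q}
For standard queries on $\mathbb Z_q$ and a noiseless main channel,
\[
C_s=\log q-h(\alpha)-\alpha\log(q-1)
\]
if $\alpha<1-1/q$, and $C_s=0$ otherwise.
\end{cor}

For $q=2$, this replaces the rate $1-h(2\alpha)$ of Theorem~\ref{th:coset} by $1-h(\alpha)$. As $q\to\infty$, $C_s/\log q\to1-\alpha$, so the factor two of \cite{damgard} disappears under statistical secrecy. A related gain from allowing a small error is known in quantum error correction \cite{crepeau}.

\begin{rem}
Let $V_0=1$ and $V_1=e^{\mathrm i\varphi}$ with $\varphi$ small, and fix $\alpha<1$. Probing each symbol once, separately, with probability weight $\alpha$ reveals $O(\varphi^2\log\frac1\varphi)$ bits per symbol. By Corollary~\ref{cor:bin}, the true loss is $h(\alpha\sin\frac\varphi2)$, which has order $\varphi\log\frac1\varphi$. A code designed against the first attack is therefore not secure against repeated coherent probing.
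\end{rem}

\section{Coding scheme}\label{sec:scheme}
The codes are built from a solution to the dual of \eqref{eq:chi}. For a Hermitian operator $\Gamma$ on $\mathbb C^{\mathcal X}$, let $\lambda(\Gamma)$ be the largest eigenvalue of $\mathsf V^\dagger(\Gamma\otimes\Id)\mathsf V-\Gamma\otimes\Id$. This operator is traceless, so $\lambda(\Gamma)\geq0$.

\begin{lem}\label{lem:dual}
We have $\chi(P,\alpha)=\inf\{\bra P\Gamma\ket P+\alpha\lambda(\Gamma):\ \Tr2^{-\Gamma}\leq1\}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:dual}.
\end{proof}

Fix $R$ as in Theorem~\ref{th:explicit}. By Lemma~\ref{lem:dual} and continuity, we can choose $P$, $\Gamma$, and rational numbers $\lambda,\tau,R_0$ such that
\[
\Tr2^{-\Gamma}\leq1,\quad \lambda(\Gamma)\leq\lambda,\quad \bra P\Gamma\ket P+\alpha\lambda\leq\tau,\quad R+\tau<R_0\leq\min_tI(P,W_t).
\]
We may assume that $\ket P$ has positive rational entries, and that $\Gamma$ has rational eigenvalues and an orthonormal eigenbasis over $\mathbb Q(\mathrm i)$. Note that $\Gamma\succeq0$, and let $\bar\gamma\triangleq\|\Gamma\|$. Fix rational numbers $\eta$ and $\theta$ with
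\[
0<\eta\leq\frac{R_0-\tau-R}{12},\qquad 0<\theta\leq\min\Big\{1,\frac1{\bar\gamma},\frac{\eta}{5R_0},\frac{\eta}{4(1+\alpha)\bar\gamma^2}\Big\}.
\]

Let $K$ be a large power of two. A codeword consists of $N\triangleq K^3$ sub-blocks of length $b\triangleq\lceil C_0\log N\rceil$, so that $n=Nb$. The constant $C_0$ is chosen below. Define
\[
\ell\triangleq\lfloor b(R_0-\eta)\rfloor,\qquad\mathcal U\triangleq\{0,1\}^\ell,\qquad Q\triangleq2^{\lfloor\theta\eta b\rfloor},\qquad J\triangleq K^2 .
\]
For $u\in\mathcal U$, let $g(u)\in\mathrm{GF}(Q)$ be its first $\log Q$ bits. We apply $g$ to tuples entry by entry. All asymptotic statements refer to $K\to\infty$, and implied constants do not depend on the eavesdropper's strategy.

\subsection{Primitives used in the coding scheme}
\noindent\textbf{Primitive 1}: Inner code. Give $\mathcal X^b$ the distribution $P^{\otimes b}$, and identify a function $F$ on $\mathcal X^b$ with the vector $\sum_x\sqrt{P^{\otimes b}(x)}F(x)\ket x$. The constant function $1$ is then $\ket P^{\otimes b}$. Let $\Gamma_b$ be the sum of the operators $\Gamma$ acting on the $b$ coordinates. Let $\mathcal F(z)$ be the span of its eigenfunctions with eigenvalue at most $z$. Since $\Tr2^{-\Gamma_b}\leq1$, we have $\dim\mathcal F(z)\leq2^z$. Let $\mathcal F^+$ be the span of $\mathcal F(b(R_0-4\eta))$ and $1$.

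\begin{lem}\label{lem:inner}
There is a constant $\beta>0$ such that, for all large $b$, there are a map $c:\mathcal U\to\mathcal X^b$ and a decoder with the following properties.
\begin{enumerate}
\item For each $t\in\mathfrak T$, a uniform $U\in\mathcal U$ sent as $c(U)$ over $W_t$ is decoded with error probability at most $2^{-\beta b}$.
\item Define $\mu_y(F)\triangleq\E\big[|F(c(U))|^2\,\big|\,g(U)=y\big]$. For all $F\in\mathcal F^+$ and all $y,y'$,
\begin{equation}\label{eq:mz}
\mu_y(F)\leq3\|F\|^2,\qquad|\mu_y(F)-\mu_{y'}(F)|\leq2^{-\eta b/3}\|F\|^2 .
\end{equation}
\end{enumerate}
For rational $W_t$, both can be tabulated deterministically in time $2^{O(b)}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:inner}.
\end{proof}
We choose $C_0$ so that $2^{-\beta b}\leq N^{-2}$ and $Q\geq J^{48}$.

\medskip
\noindent\textbf{Primitive 2}: Seeded partition. Index the sub-blocks by pairs $(i,j)$, where $i$ ranges over $K$ fixed elements of $\mathrm{GF}(J)$ and $j\in\mathrm{GF}(J)$. The first $48\log J$ bits of $\sigma\in\mathrm{GF}(Q)$ define a polynomial $\pi_\sigma$ of degree less than $48$ over $\mathrm{GF}(J)$. The $J$ \emph{groups}
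\[
\mathcal T_j(\sigma)\triangleq\{(i,j+\pi_\sigma(i))\}_i
\]
partition the sub-blocks into sets of size $K$. We number them from $1$ to $J$. For uniform $\sigma$, a group contains one uniform element of each row $i$, and these elements are $48$-wise independent.

Attach a number in $[0,R_0]$ to each sub-block. The sum over a group has $48$th central moment $O(K^{24})$ \cite{br}. Hence, for each $j$,
\begin{equation}\label{eq:sampler}
\mathbb P_\sigma\big[\text{the average over }\mathcal T_j(\sigma)\text{ exceeds the overall average by more than }\eta\big]=O(K^{-24}).
\end{equation}

\medskip
\noindent\textbf{Primitive 3}: Quadratic label. Number the sub-blocks from $1$ to $N$, and fix distinct $\xi_1,\dots,\xi_N\in\mathrm{GF}(Q)$. For $y\in\mathrm{GF}(Q)^N$, define
\[
\Phi(y)\triangleq\sum_{a<a'}\frac{y_ay_{a'}}{\xi_a+\xi_{a'}} .
\]
For a set $\mathcal T$ of sub-blocks, $\Phi(y_{\mathcal T},0)$ is the value of $\Phi$ when the entries outside $\mathcal T$ are zero.

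\medskip
\noindent\textbf{Primitive 4}: Universal hashing. Let $k\triangleq\lfloor K(\ell-b(\tau+10\eta))\rfloor$. A string $z$ of $K\ell-1$ bits defines a $k\times(K\ell-k)$ Toeplitz matrix $T_z$ over $\mathrm{GF}(2)$. Split a string of $K\ell$ bits as $(u',u'')$, where $u'$ has $k$ bits, and define $f_z(u',u'')\triangleq u'+T_zu''$. This family is two-universal. Each $f_z$ is balanced, and a uniform preimage of any value is easy to sample.

\subsection{Encoding and decoding}
Let $L\triangleq\lceil K\ell/\log Q\rceil=O(K)$. The message is $M=(M_j)_{j\in\set{L+2,J}}$, where each $M_j$ has $k$ bits. Encoding and decoding are given in Algorithms~\ref{alg:enc} and~\ref{alg:dec}.

\begin{algorithm}[h]
\caption{Encoding}\label{alg:enc}
\begin{algorithmic}[1]
\STATE Draw $\sigma$ uniformly from $\mathrm{GF}(Q)$, and let $\mathcal T_j\triangleq\mathcal T_j(\sigma)$
\STATE For $j\in\set{2,L+1}$, draw $U_{\mathcal T_j}$ uniformly, and let $Z_j\triangleq\Phi(g(U_{\mathcal T_j}),0)$
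\STATE Let $Z$ be the first $K\ell-1$ bits of $(Z_2,\dots,Z_{L+1})$
\STATE For $j\in\set{L+2,J}$, draw $U_{\mathcal T_j}$ uniformly from $f_Z^{-1}(M_j)$
\STATE Draw $U_{\mathcal T_1}$ uniformly until $\Phi(g(U))=\sigma$; after $nQ$ failed draws, keep the last one
\STATE Transmit $(c(U_1),\dots,c(U_N))$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{Decoding}\label{alg:dec}
\begin{algorithmic}[1]
\STATE Decode each sub-block with the inner decoder to obtain $\widehat U\in\mathcal U^N$
\STATE Let $\widehat\sigma\triangleq\Phi(g(\widehat U))$, and form the groups $\mathcal T_j(\widehat\sigma)$
\STATE Compute $\widehat Z$ from $\widehat U$ as in Lines 2--3 of Algorithm~\ref{alg:enc}
\STATE Output $\widehat M_j\triangleq f_{\widehat Z}(\widehat U_{\mathcal T_j(\widehat\sigma)})$ for $j\in\set{L+2,J}$
\end{algorithmic}
\end{algorithm}

\textbf{Overview of the scheme}: The short label $\sigma$ tells the receiver how the sub-blocks are grouped. Group~1 is used only to make the label equal to $\sigma$. The label depends on the whole codeword, and we will show that the eavesdropper cannot use it to direct her probes. Each group therefore receives no more than its fair share of her effort, up to a small excess. This makes the seed $Z$, which is computed from the next $L$ groups, nearly uniform and independent of her state. The remaining groups carry the message through universal hashing.

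\section{Proof of Theorem~\ref{th:explicit}}\label{sec:ach}
Fix a strategy with at most $\alpha n$ probes. For $u\in\mathcal U^N$, let $\psi(u)$ be the eavesdropper's final state when the codeword is $(c(u_1),\dots,c(u_N))$. Functions on $\mathcal U$ and its powers are normed with respect to the uniform distribution.

\subsection{Characterization of the eavesdropper's state}
Define $\kappa\triangleq\exp(\theta\lambda+\theta^2\bar\gamma^2)$. Since $0\preceq\theta\Gamma\preceq\Id$, we have $\Id+\theta\Gamma\preceq e^{\theta\Gamma}\preceq(1+\theta^2\bar\gamma^2)\Id+\theta\Gamma$. Omitting identity factors, it follows that
\begin{align}
\mathsf V^\dagger e^{\theta\Gamma}\mathsf V&\preceq e^{\theta\Gamma}+(\theta\lambda+\theta^2\bar\gamma^2)\Id\preceq\kappa\,e^{\theta\Gamma},\label{eq:grow}\\
\bra Pe^{\theta\Gamma}\ket P&\leq\exp(\theta\bra P\Gamma\ket P+\theta^2\bar\gamma^2).\label{eq:init}
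\end{align}
The rest of the proof uses the probe only through \eqref{eq:grow}. The next lemma transfers these bounds from $P^{\otimes b}$ to the inner code.

\begin{lem}\label{lem:pot}
For large $b$, there is a Hermitian operator $\widehat\Gamma$ on the functions on $\mathcal U$, depending on the probe only through $\Gamma$ and the fixed parameters, such that $0\preceq\widehat\Gamma\preceq bR_0\Id$ and the following hold.
\begin{enumerate}
\item For $i\in\set{1,b}$, let $(\mathsf V_if)(u)\triangleq V_{c(u)^i}f(u)$. Then $\mathsf V_i^\dagger e^{\theta\widehat\Gamma}\mathsf V_i\preceq(1+o(1))\kappa\,e^{\theta\widehat\Gamma}$.
\item $\langle1,e^{\theta\widehat\Gamma}1\rangle\leq8\exp\big(b(\theta\bra P\Gamma\ket P+\theta^2\bar\gamma^2)\big)$.
\item $\Tr2^{-\widehat\Gamma}\leq2^{7\eta b}$.
\item Let $\Lambda$ project onto the eigenvalues of $\widehat\Gamma$ that are at most $b(\tau+3\eta)$, and let $D_y$ be multiplication by $\mathds1\{g(u)=y\}$. Then $\|D_y\Lambda\|^2\leq16/Q$ for all $y$.
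\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:pot}.
\end{proof}

For a set $\mathcal T$ of sub-blocks, let $\widehat\Gamma_{\mathcal T}$ be the sum of the operators $\widehat\Gamma$ acting on the variables $u_a$, $a\in\mathcal T$. Let $\mathcal V_{\mathcal T}$ be the space of functions of $u_{\mathcal T}$ spanned by its eigenfunctions with eigenvalue at most $|\mathcal T|b(\tau+2\eta)$. By Lemma~\ref{lem:pot}.3,
\begin{equation}\label{eq:dim}
\dim\mathcal V_{\mathcal T}\leq2^{|\mathcal T|b(\tau+9\eta)} .
\end{equation}
On functions of $u\in\mathcal U^N$, let $\Pi$ project onto the eigenvalues of $\widehat\Gamma_{\set{1,N}}$ that are at most $n(\tau+\eta)$. Let $\Pi_{\sigma,j}$ project onto the eigenvalues of $\widehat\Gamma_{\mathcal T_j(\sigma)}$ that are at most $Kb(\tau+2\eta)$. These projectors commute. Define
\[
\psi_{\sigma,j}\triangleq\Pi_{\sigma,j}\Pi\psi .
\]
For every value of the variables outside $\mathcal T_j(\sigma)$, this function lies in $\mathcal V_{\mathcal T_j(\sigma)}$.

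\begin{lem}\label{lem:state}
We have $\|(\Id-\Pi)\psi\|^2\leq e^{-\theta\eta n/2}$ for large $K$. For each $j$ and uniform $\sigma$, we have $\E_\sigma\|(\Id-\Pi_{\sigma,j})\Pi\psi\|^2=O(K^{-24})$. In particular, $\E_\sigma\|\psi-\psi_{\sigma,j}\|^2=O(K^{-24})$.
\end{lem}
\begin{proof}
Let $\Theta\triangleq(e^{\theta\widehat\Gamma})^{\otimes N}$, and follow $\langle\psi',\Theta\psi'\rangle$, where $\psi'(u)$ is the eavesdropper's current state. Initially $\psi'$ is constant, so Lemma~\ref{lem:pot}.2 bounds each of the $N$ factors. The unitaries $A_s$ do not depend on $u$ and leave this quantity unchanged. A probe is block diagonal in the position register. In each block, it is either the identity or an operator $\mathsf V_i$ on a single sub-block. By Lemma~\ref{lem:pot}.1, it multiplies the quantity by at most $(1+o(1))\kappa$. Since $N=o(n)$,
\[
\langle\psi,\Theta\psi\rangle\leq\exp\big(n\theta\tau+n(1+\alpha)\theta^2\bar\gamma^2+o(n)\big)\leq\exp\big(n\theta(\tau+\eta/2)\big).
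\]
Markov's inequality gives the first claim.

Next, expand $\Pi\psi$ in the products of eigenfunctions of $\widehat\Gamma$. For each product that occurs, the $N$ eigenvalues divided by $b$ lie in $[0,R_0]$ and have average at most $\tau+\eta$. By \eqref{eq:sampler}, $\Pi_{\sigma,j}$ removes this product with probability $O(K^{-24})$. The second claim follows by orthogonality.
\end{proof}

\subsection{Secrecy of the quadratic label}
\begin{lem}\label{lem:quad}
Let $K$ be large, and let $\mathcal T$ be a set of at least $K$ sub-blocks. Fix $s\in\mathrm{GF}(Q)$ and any values $y_{\mathcal T^c}$. Define $w(u_{\mathcal T})\triangleq Q\,\mathds1\{\Phi(g(u_{\mathcal T}),y_{\mathcal T^c})=s\}$. Then, for every vector-valued function $f$ in $\mathcal V_{\mathcal T}$,
\[
\big\|\E[(w-1)ff^\dagger]\big\|_1\leq Q\,2^{-|\mathcal T|}\|f\|^2 .
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:quad}.
\end{proof}
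Since $Q$ is polynomial in $K$, the factor $Q2^{-|\mathcal T|}$ is smaller than any inverse power of $K$. To pass from $\psi$ to $\psi_{\sigma,j}$, we will use the pointwise bound
\begin{equation}\label{eq:point}
\|\psi\psi^\dagger-\psi_{\sigma,j}\psi_{\sigma,j}^\dagger\|_1\leq2r_j+r_j^2,\qquad r_j\triangleq|\psi-\psi_{\sigma,j}| .
\end{equation}

\subsection{Characterization of the distribution induced by the encoder}
In the \emph{ideal experiment}, $\sigma$ and $U\in\mathcal U^N$ are independent and uniform, $Z$ is computed as in Algorithm~\ref{alg:enc}, and $M_j\triangleq f_Z(U_{\mathcal T_j})$. Let $\omega\triangleq(\sigma,U_{\mathcal T_1^c})$. The hash functions are balanced, so $\omega$ has the same distribution in the ideal experiment as under Algorithm~\ref{alg:enc} with a uniform message. In both, $M$ is the same function of $\omega$. The two experiments differ only in Line~5.

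\begin{lem}\label{lem:ideal}
The joint states of $(\omega,E)$ under Algorithm~\ref{alg:enc} and in the ideal experiment are within trace distance $O(K^{-12})$. Moreover, there is an event of probability $1-O(K^{-12})$ on which Line~5 succeeds and the density of $U$ with respect to the uniform distribution is at most $2$.
\end{lem}
\begin{proof}
All expectations refer to the ideal experiment. Define $w\triangleq Q\,\mathds1\{\Phi(g(U))=\sigma\}$ and
\[
\mathsf A(\omega)\triangleq\E[w\psi\psi^\dagger|\omega],\qquad\mathsf B(\omega)\triangleq\E[\psi\psi^\dagger|\omega],\qquad\zeta(\omega)\triangleq\Tr\mathsf A(\omega).
\]
Note that $\E[w|U]=1$. We first bound $\E[(w+1)r_1^2]$, using
\[
\psi-\psi_{\sigma,1}=(\Id-\Pi)\psi+(\Id-\Pi_{\sigma,1})\Pi\psi .
\]
The first term does not depend on $\sigma$, so its mean square with weight $w+1$ is $2\|(\Id-\Pi)\psi\|^2$. For each $\sigma$, the second term lies in the range of $\Pi$, which is contained in $\mathcal V_{\set{1,N}}$. Taking the trace in Lemma~\ref{lem:quad} with $\mathcal T=\set{1,N}$ shows that the weight $w+1$ multiplies its mean square by at most $3$. By Lemma~\ref{lem:state}, we obtain $\E[(w+1)r_1^2]=O(K^{-24})$.

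Now apply Lemma~\ref{lem:quad} to $\psi_{\sigma,1}$ with $\mathcal T=\mathcal T_1$, for each $\omega$. With \eqref{eq:point}, the Cauchy--Schwarz inequality, and $\E[w+1]=2$, this gives
\begin{equation}\label{eq:AB}
\E\|\mathsf A-\mathsf B\|_1\leq Q2^{-K}+\E[(w+1)(2r_1+r_1^2)]=O(K^{-12}).
\end{equation}

We have $|\zeta-1|\leq\|\mathsf A-\mathsf B\|_1$, so $\mathbb P[\zeta<1/2]=O(K^{-12})$. When $\zeta\geq1/2$, each draw in Line~5 succeeds with probability at least $1/(2Q)$, and all draws fail with probability at most $e^{-n/2}$. Given $\omega$ and success, $U_{\mathcal T_1}$ has density $w/\zeta\leq2w$. Averaging over $\sigma$ gives the second claim. Given $\omega$ and success, the eavesdropper's state is $\mathsf A/\zeta$, and
\[
\|\mathsf A/\zeta-\mathsf B\|_1\leq|1-\zeta|+\|\mathsf A-\mathsf B\|_1\leq2\|\mathsf A-\mathsf B\|_1 .
\]
The first claim follows from \eqref{eq:AB}.
\end{proof}

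\subsection{Reliability}
If Line~5 succeeds and every sub-block is decoded correctly, then $\widehat\sigma=\sigma$, $\widehat Z=Z$, and $\widehat M=M$. By Lemmas~\ref{lem:inner} and~\ref{lem:ideal}, for every $t\in\mathfrak T$,
\[
\mathbb P[\widehat M\neq M]\leq2N2^{-\beta b}+O(K^{-12})\to0 .
\]

\subsection{Security analysis}
By Lemma~\ref{lem:ideal}, we may work in the ideal experiment. We first show that the seed is nearly independent of the attack, and then hash each group.

Fix $j\in\set{2,L+1}$, and let $\omega_j\triangleq(\sigma,U_{\mathcal T_j^c})$. Apply Lemma~\ref{lem:quad} to $\psi_{\sigma,j}$ with $y_{\mathcal T_j^c}=0$. With \eqref{eq:point} and Lemma~\ref{lem:state}, we obtain
\[
\E\sum_s\big\|\E\big[(\mathds1\{Z_j=s\}-Q^{-1})\psi\psi^\dagger\,\big|\,\omega_j\big]\big\|_1\leq Q2^{-K}+2\E[2r_j+r_j^2]=O(K^{-12}).
\]
Thus, $Z_j$ is nearly uniform and independent of $(\omega_j,E)$. The variable $\omega_j$ determines the other $Z_{j'}$ and all the message groups. We can therefore replace the $Z_j$ one at a time by independent uniform elements. This changes the joint state of $(\sigma,Z,(U_{\mathcal T_j})_{j\geq L+2},E)$ by $O(LK^{-12})$ in trace distance. From now on, $Z$ is uniform and independent of $(\sigma,U)$.

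We use the following form of the leftover hash lemma \cite{renner}.

\begin{lem}\label{lem:lhl}
Let $U'$ be uniform on $\{0,1\}^{K\ell}$, and let $v(U')$ be a vector of norm at most $1$ in a space of dimension $D$. For a uniform $Z$ independent of $U'$,
\[
\E_Z\sum_m\big\|\E_{U'}\big[(\mathds1\{f_Z(U')=m\}-2^{-k})vv^\dagger\big]\big\|_1\leq\sqrt{D\,2^{k-K\ell}} .
\]
\end{lem}
\begin{proof}
The sum over $m$ of the squared Hilbert--Schmidt norms is
\[
2^{-2K\ell}\sum_{u,u'}(\mathds1\{f_Z(u)=f_Z(u')\}-2^{-k})\,|\langle v(u),v(u')\rangle|^2 .
\]
By two-universality, its expectation is at most $2^{-K\ell}$. Apply the Cauchy--Schwarz inequality in dimension $2^kD$.
\end{proof}

Fix $j\geq L+2$ and a value of $\omega_j=(\sigma,U_{\mathcal T_j^c})$. By \eqref{eq:dim}, the values of $\psi_{\sigma,j}$ span a space of dimension at most $2^{Kb(\tau+9\eta)}$. Let $v$ be the orthogonal projection of $\psi$ onto this space. Then $|v|\leq1$ and $|\psi-v|\leq r_j$, so $\|\psi\psi^\dagger-vv^\dagger\|_1\leq2r_j$. By Lemma~\ref{lem:lhl} and the choice of $k$, the state of $(M_j,Z,\omega_j,E)$ is within
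\[
2^{-\eta Kb/2}+4\E r_j=O(K^{-12})
\]
of the state in which $M_j$ is uniform and independent of the rest. The pair $(Z,\omega_j)$ determines the other parts of the message, so we can again replace the $M_j$ one at a time.

Altogether, under Algorithm~\ref{alg:enc}, the state of $(M,E)$ is within trace distance $O(JK^{-12})=O(K^{-10})$ of a product state in which $M$ is uniform. Conditional entropy changes by at most $O(\epsilon\log(|\mathcal M|/\epsilon))$ between states at trace distance $\epsilon\leq1/2$, where $\mathcal M$ is the message set, whatever the dimension of $E$ \cite{winter}. Since $n=O(K^3\log K)$, we conclude that
\[
I(M;E)=O(nK^{-10})=O(n^{-2}),
\]
uniformly over all strategies.

\subsection{Secrecy rate and complexity}
Since $L/J\to0$, the rate is
\[
\frac{(J-L-1)k}{n}\to R_0-\tau-11\eta>R .
\]
Since $b=O(\log n)$, the inner code, its decoder, and the finite fields are tabulated in polynomial time. Line~5 makes at most $nQ$ draws, and $Q$ is polynomial in $n$. All other steps clearly take polynomial time. This proves Theorem~\ref{th:explicit}.

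\section{Proof of Theorem~\ref{th:cap}}\label{sec:conv}
Let $C^*\triangleq\sup_P[H(P)-\chi(P,\alpha)]$. Theorem~\ref{th:explicit} gives $C_s\geq C^*$, and it remains to prove the converse.

Consider a strategy for a single symbol, that is, for $n=1$. Let $a_s(x)$ be the probability that its position register equals $1$ just before the $s$th probe when the symbol is $x$. Its \emph{cost} under $P$ is $\sum_s\E_Pa_s(X)$. The cost can be much smaller than the number of probes.

\begin{lem}\label{lem:attack}
For every $P$ and $\epsilon>0$, there is a single-symbol strategy whose cost under $P$ is less than $\alpha$ and for which $H(X|E)\leq H(P)-\chi(P,\alpha)+\epsilon$ when $X$ has distribution $P$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:attack}.
\end{proof}

Fix $\epsilon>0$, and take such a strategy for each $P$, with $\nu_P$ probes. By continuity, there are an open ball $\mathcal B_P$ around $P$, a number $\epsilon_P>0$, and numbers $\beta_1,\dots,\beta_{\nu_P}$ with sum at most $\alpha$, such that every distribution $P'\in\mathcal B_P$ satisfies
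\begin{equation}\label{eq:ball}
\E_{P'}a_s(X)\leq\beta_s-\epsilon_P\ \text{ for all }s,\qquad H_{P'}(X|E)\leq C^*+2\epsilon .
\end{equation}
Finitely many of these balls, say $G$, cover the simplex. Consider a sequence of codes whose error probability vanishes, and let $R_n\geq R$ be their exact rates. For each code, one of the $G$ balls contains the type of $X^{1:n}$ with probability at least $1/G$. Call this ball $\mathcal B_P$ and this event $B$.

The eavesdropper runs $n$ copies of the strategy for $P$, one for each symbol. In round $s$, she must apply $V_{x^i}$ to each copy $i$ whose position bit is $1$. She spends $\lfloor\beta_sn\rfloor$ probes on this round. Controlled on the position bits, the $j$th probe is routed to the $j$th active copy if there is one, and is idle otherwise. She uses at most $\alpha n$ probes in total.

A round is exact on the subspace where at most $\beta_sn$ copies are active. If the type of $x^{1:n}$ is in $\mathcal B_P$, then by \eqref{eq:ball} and Hoeffding's inequality, the exact product state has weight at most $e^{-2n\epsilon_P^2}$ outside this subspace. Summing over the rounds, her final state is within $2\nu_Pe^{-n\epsilon_P^2}$ in norm of the product state of $n$ exact copies $E_1,\dots,E_n$. Hence, with all entropies evaluated conditionally on the event $B$,
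\[
H(X^{1:n}|E)\stackrel{(a)}{\leq}H(X^{1:n}|E_1\cdots E_n)+o(n)\stackrel{(b)}{\leq}\sum_{i=1}^nH(X^i|E_i)+o(n)\stackrel{(c)}{\leq}n(C^*+2\epsilon)+o(n).
\]
Here $(a)$ holds by \cite{winter} and $(b)$ by strong subadditivity. Step $(c)$ holds by \eqref{eq:ball} and the concavity of $H(X|E)$ in the distribution of $X$, because the average of the $n$ marginals is the expected type and lies in $\mathcal B_P$.

Given $B$, the error probability still vanishes, so $H(M|X^{1:n},B)=o(n)$ by Fano's inequality. Also, $H(M|B)\geq nR_n-\log G$. Since $H(M|E,B)\leq H(M|X^{1:n},B)+H(X^{1:n}|E,B)$, any $R>C^*+2\epsilon$ gives
\[
I(M;E)\geq\mathbb P[B]\,I(M;E|B)-1\geq\frac nG\,(R-C^*-2\epsilon-o(1)).
\]
This is not $o(n)$. As $\epsilon$ is arbitrary, Theorem~\ref{th:cap} follows.

\section{Proof of Corollaries~\ref{cor:bin} and~\ref{cor:q}}\label{sec:cor}
Both converses use the same observation. Take vectors $v_x\in\mathbb C^d$ with $|v_x|^2\leq\alpha$, and let $\Omega$ be the outer product of $\sum_x\sqrt{P(x)}\ket x\otimes v_x$ with itself. Then $\rho=\proj P+\Delta(\Omega)$ has entries $\sqrt{P(x)P(x')}\,\mathsf G(x,x')$, where
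\[
\mathsf G(x,x')\triangleq1+\langle V_{x'}v_{x'},V_xv_x\rangle-\langle v_{x'},v_x\rangle .
\]
If $\mathsf G\succeq0$, then $H(P)-H(\rho)=H(X|E)$ for pure states of $E$ with Gram matrix $\mathsf G$, and this is concave in $P$. If $\mathsf G$ is also invariant under cyclic shifts of $\mathcal X$, the maximum is at the uniform distribution. Therefore,
\begin{equation}\label{eq:sym}
C^*\leq\log|\mathcal X|-H(\mathsf G/|\mathcal X|).
\end{equation}

\subsection{Binary probes}
Let $\beta_0\triangleq\min\{\alpha\delta,1/2\}$. Take $v_0,v_1$ along the top singular vectors of $V_1^\dagger V_0-\Id$, with squared norms $\beta_0/\delta$ and with phases such that $\mathsf G(0,1)=1-2\beta_0$. Then \eqref{eq:sym} gives $C^*\leq1-h(\beta_0)$.

Now suppose that $\beta_0<1/2$. Let $P$ be uniform, $\ket\pm\triangleq(\ket0\pm\ket1)/\sqrt2$, and
\[
\Gamma\triangleq-\log\big((1-\beta_0)\proj++\beta_0\proj-\big).
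\]
The operator that defines $\lambda(\Gamma)$ is $-\frac12\log\frac{1-\beta_0}{\beta_0}$ times the sum of $\ket0\bra1\otimes(V_0^\dagger V_1-\Id)$ and its adjoint. Hence, $\lambda(\Gamma)=\delta\log\frac{1-\beta_0}{\beta_0}$, and Lemma~\ref{lem:dual} gives $\chi(P,\alpha)\leq h(\beta_0)$.

For any $\Gamma$ that is diagonal in the basis $\ket\pm$, the same calculation shows that $\lambda(\Gamma)$ depends on the probe only through $\|V_0-V_1\|$, and increases with it. We may keep this form when choosing rational parameters in Section~\ref{sec:scheme}: the eigenprojectors of $\Gamma$ are rational, which is all that the construction uses. Then \eqref{eq:grow} holds with the same $\kappa$ for all pairs with $\|V_0-V_1\|\leq2\delta$. The proof of Lemma~\ref{lem:state} applies this bound separately to each position and each probe, which gives the last claim of Corollary~\ref{cor:bin}.

\subsection{Standard queries}
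In the Fourier basis, $V_x=\sum_{j\in\mathbb Z_q}e^{2\pi\mathrm ijx/q}\proj j$. Let $\alpha\leq1-1/q$ and $v_x\triangleq\sqrt{\alpha/(q-1)}\sum_{j\neq0}\ket j$. Then $\mathsf G/q$ has the eigenvalue $1-\alpha$ once and the eigenvalue $\alpha/(q-1)$ with multiplicity $q-1$. The bound \eqref{eq:sym} gives the converse, and monotonicity in $\alpha$ covers larger budgets.

For $\alpha<1-1/q$, let $P$ be uniform and
\[
\Gamma\triangleq-\log\Big((1-\alpha)\proj P+\frac{\alpha}{q-1}(\Id-\proj P)\Big).
\]
For $j\neq0$, the $j$th block of $\mathsf V$ maps $\ket P$ to an orthogonal vector, so $\lambda(\Gamma)=\log\frac{(1-\alpha)(q-1)}{\alpha}$. Lemma~\ref{lem:dual} then gives $\chi(P,\alpha)\leq h(\alpha)+\alpha\log(q-1)$.

\section{Concluding Remarks}\label{sec:concl}
When the eavesdropper is limited only in the number of her interactions with the codeword, the secrecy capacity over a noiseless main channel is single-letter, and explicit codes achieve it without shared randomness. For binary inputs, the transmitter needs no statistical model of the eavesdropper beyond a bound on the strength of the interaction and on her budget.

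Three questions remain open. First, for a noisy main channel, Theorem~\ref{th:explicit} is only an achievability result. Channel prefixing helps against classical taps \cite{goldfeld} and may help here too. Second, a lossy probe can be treated by giving the eavesdropper a unitary dilation of it. Our codes are then secure, but their rate need not be optimal. In particular, our results do not recover the rates of \cite{chou} for classical eavesdroppers. Third, our secrecy guarantee assumes a uniform message, and the running time has a large degree near capacity. Semantic security and near-linear time would both be desirable.

\appendices
\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
For a Hermitian $\rho$ with unit trace, the infimum over Hermitian $\Gamma$ of $\Tr\rho\Gamma+\log\Tr2^{-\Gamma}$ equals $H(\rho)$ if $\rho\succeq0$, by the Gibbs variational principle. Otherwise it equals $-\infty$, as one sees by taking large multiples of the projector onto a negative eigenvector. Hence,
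\[
\chi(P,\alpha)=\max_{\Omega\succeq0,\ \Tr\Omega\leq\alpha}\ \inf_\Gamma\big[\bra P\Gamma\ket P+\Tr\Gamma\Delta(\Omega)+\log\Tr2^{-\Gamma}\big].
\]
The bracket is affine in $\Omega$, which ranges over a compact convex set, and it is convex in $\Gamma$. By the minimax theorem \cite{sion}, we may exchange the two operations. The maximum of $\Tr\Gamma\Delta(\Omega)$ is $\alpha\lambda(\Gamma)$. Adding a multiple of $\Id$ to $\Gamma$ does not change the bracket, so we may normalize $\Tr2^{-\Gamma}=1$. Allowing $\Tr2^{-\Gamma}<1$ does not lower the infimum in the lemma.

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}
Let $D\triangleq\dim\mathcal F^+\leq2^{1+b(R_0-4\eta)}$. Let $v(x)\in\mathbb C^D$ list the values at $x$ of an orthonormal basis of $\mathcal F^+$. Under $P^{\otimes b}$, we have $\E vv^\dagger=\Id$. The set $\mathcal G\triangleq\{x:|v(x)|^2\leq4D\}$ therefore has probability at least $3/4$. By rounding $2P^{\otimes b}$ down on $\mathcal G$ and discarding the excess mass, we obtain a distribution $\widetilde P\leq2P^{\otimes b}$ on $\mathcal G$ whose values are multiples of $2^{-b'}$, where $\ell\leq b'=O(b)$. Let $\Sigma\triangleq\E_{\widetilde P}vv^\dagger\preceq2\Id$.

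Fix an even integer $m>2R_0/\eta$. Draw the codewords $c(u)$ from $\widetilde P$ so that they are $m$-wise independent, using a random polynomial of degree less than $m$ over $\mathrm{GF}(2^{b'})$. There are $2^{O(b)}$ such polynomials.

\emph{Property 1.} Consider the decoder that looks for the unique codeword whose information density, under $P$ and some $W_t$, exceeds $b(R_0-\eta/2)$. The transmitted codeword fails this test with exponentially small probability, by the Chernoff bound and $\widetilde P\leq2P^{\otimes b}$. By pairwise independence and Markov's inequality, each other codeword passes it with probability at most $2|\mathfrak T|2^{-b(R_0-\eta/2)}$. Thus, the expected sum over $t$ of the error probabilities is exponentially small in $b$. The maximum-likelihood decoder for the mixture of the channels $W_t^{\otimes b}$ minimizes this sum. By Markov's inequality, Property~1 holds for this decoder with probability tending to one, for some $\beta>0$.

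\emph{Property 2.} Fix $y$, and let $N_0\triangleq2^\ell/Q$. Define
\[
Y\triangleq\frac1{N_0}\sum_{u:\,g(u)=y}\big(v(c(u))v(c(u))^\dagger-\Sigma\big),\qquad\epsilon_0\triangleq\frac{4D}{N_0}\leq16\cdot2^{-2\eta b}.
\]
We use the following bound from \cite[Lemmas 3.4 and 6.7]{tropp}. If the $X_j$ are independent centered Hermitian $D\times D$ matrices with $\|X_j\|\leq1$, and $|s|\leq1$, then
\[
\E\Tr\exp\Big(s\sum_jX_j\Big)\leq D\exp\Big(s^2\Big\|\sum_j\E X_j^2\Big\|\Big).
\]
Suppose first that the codewords are fully independent. Take $X_j=(vv^\dagger-\Sigma)/(4D)$, for which $\E X_j^2\preceq2\Id/(4D)$, and take $s=\pm\sqrt{\epsilon_0}$. We obtain $\E\Tr\exp(\pm Y/\sqrt{\epsilon_0})\leq e^2D$. Since $x^m\leq m!\cosh x$,
\[
\E\Tr Y^m\leq m!\,e^2D\,\epsilon_0^{m/2}.
\]
The left side involves at most $m$ codewords at a time, so this bound also holds under $m$-wise independence. The probability that $\|Y\|>2^{-\eta b/2}$ for some $y$ is therefore at most $m!\,e^2QD(16\cdot2^{-\eta b})^{m/2}$. This tends to zero, because $QD\leq2^{1+bR_0}$. Outside this event, \eqref{eq:mz} holds for large $b$, with room to round its threshold to a rational number.

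\emph{Construction.} The set $\mathcal G$ and the forms $\mu_y$ can be computed exactly over $\mathbb Q(\mathrm i)$ in time $2^{O(b)}$. Property~1 is a finite sum of rational numbers, and Property~2 is a list of tests of positive semidefiniteness. We try all the polynomials and keep the first that passes.

\section{Proof of Lemma~\ref{lem:pot}}\label{app:pot}
Let $z_j\triangleq b(R_0-(6-j)\eta)$ for $j=0,1,2$, so that $\mathcal F(z_2)\subseteq\mathcal F^+$. For a function $F$ on $\mathcal X^b$, define $\|F\|_\theta^2\triangleq\langle F,e^{\theta\Gamma_b}F\rangle\geq\|F\|^2$. We will repeatedly use two facts. By \eqref{eq:mz}, $\|F\circ c\|^2\leq3\|F\|^2$ for $F\in\mathcal F^+$. Also, the component of $F$ orthogonal to $\mathcal F(z)$ has squared norm at most $e^{-\theta z}\|F\|_\theta^2$.

For a function $f$ on $\mathcal U$, define
\begin{equation}\label{eq:N}
\mathcal N(f)^2\triangleq\min_{F\in\mathcal F(z_1)}\Big[\|F\|_\theta^2+e^{\theta z_0}\|f-F\circ c\|^2\Big].
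\end{equation}
This is a Hermitian quadratic form in $f$. For vector-valued $f$, it is the sum of its values on the components. Taking $F=0$ gives $\mathcal N(f)^2\leq e^{\theta z_0}\|f\|^2$. For the minimizer $F$, we have $\|f\|\leq\sqrt3\|F\|_\theta+\|f-F\circ c\|\leq2\mathcal N(f)$. Define $\widehat\Gamma$ by
\[
\langle f,e^{\theta\widehat\Gamma}f\rangle\triangleq4\mathcal N(f)^2 .
\]
Then $0\preceq\widehat\Gamma\preceq(z_0+\theta^{-1}\ln4)\Id\preceq bR_0\Id$ for large $b$.

\emph{Property 1.} Let $f$ take values in $\mathbb C^d$, and let $F$ be its minimizer in \eqref{eq:N}. Define $F'(x)\triangleq V_{x^i}F(x)$. By \eqref{eq:grow}, $\|F'\|_\theta^2\leq\kappa\|F\|_\theta^2$. Multiplication by a function of $x^i$ changes only one factor of a product eigenfunction. Hence, $F'$ lies in $\mathcal F(z_1+\bar\gamma)\subseteq\mathcal F^+$. Write $F'=F_1+F_2$, where $F_1$ is the projection onto $\mathcal F(z_1)$. Then
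\[
\mathsf V_if-F_1\circ c=\mathsf V_i(f-F\circ c)+F_2\circ c,\qquad e^{\theta z_0}\|F_2\circ c\|^2\leq3e^{-\theta\eta b}\kappa\|F\|_\theta^2 .
\]
The operator $\mathsf V_i$ is unitary, $\|F_1\|_\theta\leq\|F'\|_\theta$, and $\kappa\geq1$. Using $F_1$ in \eqref{eq:N} and the triangle inequality, we obtain
\[
\mathcal N(\mathsf V_if)\leq\sqrt\kappa\,\big(1+\sqrt3\,e^{-\theta\eta b/2}\big)\mathcal N(f).
\]

\emph{Property 2.} Let $F$ be the projection of $1$ onto $\mathcal F(z_1)$. Since $1-F\in\mathcal F^+$, we have $\mathcal N(1)^2\leq(1+3e^{-\theta\eta b})\|1\|_\theta^2\leq2\|1\|_\theta^2$. Now apply \eqref{eq:init} to each coordinate.

\emph{Property 3.} Let $\mathcal L(z)$ be the span of the eigenfunctions of $\widehat\Gamma$ with eigenvalue at most $z$. Suppose that $z\leq z_0-\eta b$, and that $f\in\mathcal L(z)$ has norm $1$. Then $\mathcal N(f)^2\leq e^{\theta z}$, so its minimizer $F$ satisfies
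\begin{equation}\label{eq:approx}
\|F\|_\theta^2\leq e^{\theta z},\qquad\|f-F\circ c\|\leq e^{-\theta\eta b/2}.
\end{equation}
The component of $F$ orthogonal to $\mathcal F(z+\eta b)$ has norm at most $e^{-\theta\eta b/2}$. Hence, $f$ is at distance at most $(1+\sqrt3)e^{-\theta\eta b/2}<1$ from the space $\{F'\circ c:F'\in\mathcal F(z+\eta b)\}$. The orthogonal projection onto this space is therefore injective on $\mathcal L(z)$, and $\dim\mathcal L(z)\leq2^{z+\eta b}$.

If instead $z>z_0-\eta b$, then $\dim\mathcal L(z)\leq2^\ell\leq2^{z+6\eta b}$. Grouping the eigenvalues into intervals of length one gives $\Tr2^{-\widehat\Gamma}\leq2(bR_0+2)2^{6\eta b}\leq2^{7\eta b}$.

\emph{Property 4.} Let $z\triangleq b(\tau+3\eta)\leq z_0-\eta b$, and take $f$ and $F$ as in \eqref{eq:approx}. Then $\|F\circ c\|\leq2$ and $\|F\|^2\leq e^{\theta bR_0}\leq e^{\eta b/5}$. The average of $\mu_y(F)$ over $y$ is $\|F\circ c\|^2$. By \eqref{eq:mz},
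\[
\mu_y(F)\leq4+2^{-\eta b/3}e^{\eta b/5}\leq5 .
\]
Since $Q\leq e^{\theta\eta b}$, we conclude that $\|D_yf\|\leq\sqrt{5/Q}+e^{-\theta\eta b/2}\leq4/\sqrt Q$.

\section{Proof of Lemma~\ref{lem:quad}}\label{app:quad}
Let $\mathrm{tr}$ be the trace from $\mathrm{GF}(Q)$ to $\mathrm{GF}(2)$. For a nonzero $a\in\mathrm{GF}(Q)$, let $\mathsf C$ be multiplication by the character $(-1)^{\mathrm{tr}(a\Phi(g(u_{\mathcal T}),y_{\mathcal T^c}))}$. The function $w-1$ is a signed sum of $Q-1$ such characters. For $\mathcal I\subseteq\mathcal T$, let $\Lambda_{\mathcal I}$ apply $\Lambda$ to each sub-block in $\mathcal I$. For $y\in\mathrm{GF}(Q)^{\mathcal I}$, let $D_y$ be the tensor product of the $D_{y_i}$. Define $\mu\triangleq16/Q$. If $|\mathcal I|=r$, then Lemma~\ref{lem:pot}.4 gives
\begin{equation}\label{eq:tensor}
\Lambda_{\mathcal I}D_y\Lambda_{\mathcal I}\preceq\mu^r\Id,\qquad D_y\Lambda_{\mathcal I}D_y\preceq\mu^rD_y .
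\end{equation}

We first show that, for disjoint sets $\mathcal I,\mathcal I'\subseteq\mathcal T$ of size $r$,
\begin{equation}\label{eq:two}
\|\Lambda_{\mathcal I}\mathsf C\Lambda_{\mathcal I'}\|^2\leq(\mu^2Q)^r=(256/Q)^r .
\end{equation}
All three operators are diagonal in the variables outside $\mathcal I\cup\mathcal I'$, so we may fix these variables. Then
\[
\mathsf C=\sum_{y'}\mathsf C_{y'}\otimes D_{y'},\qquad\mathsf C_{y'}\triangleq\sum_y\varepsilon(y)\varepsilon'(y')(-1)^{\mathrm{tr}(a\,y^{\mathsf T}Ay')}D_y .
\]
Here $y$ and $y'$ are indexed by $\mathcal I$ and $\mathcal I'$, the factors $\varepsilon$ and $\varepsilon'$ are signs, and $A\triangleq((\xi_i+\xi_{i'})^{-1})_{i\in\mathcal I,i'\in\mathcal I'}$. The matrix $A$ is a Cauchy matrix, so it is invertible. By orthogonality of characters and \eqref{eq:tensor},
\[
\sum_{y'}\mathsf C_{y'}^\dagger\Lambda_{\mathcal I}\mathsf C_{y'}=Q^r\sum_yD_y\Lambda_{\mathcal I}D_y\preceq(\mu Q)^r\Id .
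\]
The $D_{y'}$ are mutually orthogonal projectors. Using \eqref{eq:tensor} once more,
\[
\Lambda_{\mathcal I'}\mathsf C^\dagger\Lambda_{\mathcal I}\mathsf C\Lambda_{\mathcal I'}=\sum_{y'}\big(\mathsf C_{y'}^\dagger\Lambda_{\mathcal I}\mathsf C_{y'}\big)\otimes\big(\Lambda_{\mathcal I'}D_{y'}\Lambda_{\mathcal I'}\big)\preceq(\mu^2Q)^r\Id .
\]
This proves \eqref{eq:two}.

Next, consider a product eigenfunction in $\mathcal V_{\mathcal T}$. Its eigenvalues are nonnegative and have average at most $b(\tau+2\eta)$. Hence, at least $|\mathcal T|\eta/(\tau+3\eta)$ of its factors lie in the range of $\Lambda$. Let $r\triangleq\lfloor|\mathcal T|\eta/(2\tau+6\eta)\rfloor$. Every scalar function $\phi\in\mathcal V_{\mathcal T}$ is an orthogonal sum $\sum_{\mathcal A}\phi_{\mathcal A}$, where $\mathcal A\subseteq\mathcal T$ is the set of factors in the range of $\Lambda$, and $|\mathcal A|\geq2r$. Any two such sets contain disjoint subsets of size $r$. By \eqref{eq:two} and the Cauchy--Schwarz inequality, for $\phi,\phi'\in\mathcal V_{\mathcal T}$,
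\[
|\langle\phi,\mathsf C\phi'\rangle|\leq(256/Q)^{r/2}\sum_{\mathcal A,\mathcal A'}\|\phi_{\mathcal A}\|\|\phi'_{\mathcal A'}\|\leq2^{|\mathcal T|}(256/Q)^{r/2}\|\phi\|\|\phi'\|\leq2^{-|\mathcal T|}\|\phi\|\|\phi'\| .
\]
The last step holds for large $K$, because $r$ is proportional to $|\mathcal T|$ and $Q\to\infty$.

Finally, let $(\phi_e)$ be an orthonormal basis of $\mathcal V_{\mathcal T}$. We have shown that the matrix $\Xi\triangleq(\E[(w-1)\phi_e\overline{\phi_{e'}}])_{e,e'}$ has norm at most $Q2^{-|\mathcal T|}$. Write $f=\sum_e\phi_ev_e$, and let $\mathsf F$ be the matrix with columns $v_e$. Then $\E[(w-1)ff^\dagger]=\mathsf F\Xi\mathsf F^\dagger$, whose trace norm is at most $\|\Xi\|\Tr\mathsf F\mathsf F^\dagger=\|\Xi\|\|f\|^2$.

\section{Proof of Lemma~\ref{lem:attack}}\label{app:attack}
For a single-symbol strategy with current states $\psi_x$, call the reduced state of $\sum_x\sqrt{P(x)}\ket x\otimes\psi_x$ on $\mathbb C^{\mathcal X}$ its \emph{input state}. It starts at $\proj P$. If it ends at $\rho'$, then $H(X|E)=H(P)-H(\rho')$.

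\emph{One probe} \cite{bss}. Suppose that the input state is $\rho'$, and that $\Omega'\succeq0$ satisfies $\Tr_2\Omega'\preceq\rho'$. Add a purification of $\Omega'$ with position $1$ to a purification of $\rho'-\Tr_2\Omega'$ with position $0$. The sum is a purification of $\rho'$, so the eavesdropper can prepare it by a unitary on her registers, after enlarging her memory. One probe then produces the input state $\rho'+\Delta(\Omega')$ at cost $\Tr\Omega'$.

\emph{Support of the optimum.} Let $(\rho,\Omega)$ attain \eqref{eq:chi}. Group the symbols into classes with equal $V_x$. Let $\mathcal K$ be the span of the restrictions of $\ket P$ to these classes. The diagonal block of $\Delta(\Omega)$ on each class is zero, so $\rho$ and $\proj P$ agree on these blocks. As $\rho\succeq0$, it follows that $\rho$ is supported on $\mathcal K$. The projector onto $\mathcal K\otimes\mathbb C^d$ commutes with $\mathsf V$. Compressing $\Omega$ by this projector thus leaves $\Delta(\Omega)$ unchanged and does not increase its trace. We may therefore assume that $\Omega$ is supported on $\mathcal K\otimes\mathbb C^d$.

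\emph{A starting point of full rank.} Put the position register in the state $(\ket0+\ket1)/\sqrt2$, maximally entangle the probe register with the memory, and probe once. The states for $x$ and $x'$ have inner product $(1+d^{-1}\Tr V_{x'}^\dagger V_x)/2$. Its modulus is less than one unless $V_x=V_{x'}$. After a large number $m$ of repetitions on fresh registers, the input state $\rho_+$ is supported on $\mathcal K$ and is positive definite there.

Choose $\epsilon_1\in(0,1)$ with $\epsilon_1\chi(P,\alpha)\leq\epsilon$, and then $\epsilon_2\in(0,\epsilon_1)$ with $\epsilon_2m<\epsilon_1\alpha$. Run these $m$ probes on a flagged branch of weight $\epsilon_2$, and stay idle on the other branch. This gives the input state $\rho_0\triangleq\epsilon_2\rho_++(1-\epsilon_2)\proj P$ at cost at most $\epsilon_2m$.

\emph{Interpolation.} For a large integer $m'$, let $\Omega'\triangleq(1-\epsilon_1)\Omega/m'$ and $\rho_s\triangleq\rho_0+s\Delta(\Omega')$ for $s\in\set{0,m'}$. Each $\rho_s$ is a convex combination of $\rho_+$, $\proj P$, and $\rho$, with weight $\epsilon_2$ on $\rho_+$. Hence, $\rho_s\succeq\epsilon_2\rho_+\succeq\Tr_2\Omega'$ when $m'$ is large. One probe then leads from $\rho_s$ to $\rho_{s+1}$ at cost $\Tr\Omega'$. The total cost is at most $\epsilon_2m+(1-\epsilon_1)\alpha<\alpha$. The final state has weight $1-\epsilon_1$ on $\rho$, so concavity gives $H(\rho_{m'})\geq(1-\epsilon_1)\chi(P,\alpha)\geq\chi(P,\alpha)-\epsilon$.

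\end{document}
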